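# Guaranteed error bounds for electromagnetic scattering based on finitely many curl moments. Application to the enclosure of resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-harmonic Maxwell equations outside a polyhedral obstacle, with a bounded measurable passive medium and the exact radiation condition. We give a finite-dimensional test that proves well-posedness and yields a computable upper bound on the error of any conforming approximation, domain truncation included. If the problem is well posed, every sufficiently rich finite element space passes the test. The bound then exceeds the error by at most a factor independent of the frequency, the obstacle, and the polynomial degree. The same test encloses the complex scattering resonances, counts them with multiplicity, and proves that none has been missed. For a semisimple resonance, the enclosure radius is of the order of the product of two approximation errors. The main tool is an explicit stability estimate, on the whole unbounded domain, for fields with finitely many vanishing curl moments.

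**Key words.** Maxwell's equations, scattering, resonance, a posteriori error estimate, guaranteed bound, perfectly matched layer, $p$-robustness

## 1 Introduction

For coercive problems, the identity of Prager and Synge [24] bounds the error of a numerical solution without unknown constants. For magnetostatics, the required equilibrated field was constructed locally by Braess and Schöberl [5] at lowest order. Chaumont-Frelet and Vohralík [11] treated arbitrary order, with efficiency independent of the polynomial degree.

For waves, the error is related to the residual through a resolvent whose norm is unknown and may be very large. Chaumont-Frelet, Ern, and Vohralík [10] obtained guaranteed Helmholtz bounds in geometries where this norm can be estimated analytically. Chaumont-Frelet extended the reconstruction of [11] to time-harmonic Maxwell problems in bounded domains [7] and included truncation errors for scalar problems in unbounded domains [8]. Chen and Chen [12] derived residual estimates for electromagnetic scattering with a perfectly matched layer. For wave problems, the upper bounds in [7, 8, 12] involve a stability or approximation constant that must be supplied separately. Such constants can be verified numerically for elliptic operators, see Nakao, Plum, and Watanabe [21] and Chaumont-Frelet [9]. The method of [9] requires a Gårding inequality with a compact remainder. In electromagnetic scattering, both the kernel of the curl and the unbounded domain obstruct this.

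Less is known about resonances. The eigenvalue bounds of Barrenechea, Boulton, and Boussaïd [1] and of Gallistl and Olkhovskiy [17] concern closed lossless cavities and use self-adjointness. For open systems, convergence of discretizations is studied by Kim and Pasciak [20] and by Gong et al. [18]. Ben-Artzi, Marletta, and Rösler [2, 3] construct algorithms that converge in the limit for scalar problems. Bögli et al. [4] give rigorous enclosures for problems that reduce to ordinary differential equations. We know of no method that guarantees the error of a computed scattered field, or the completeness of a computed list of resonances, for a general three-dimensional electromagnetic scatterer.

The aim of this paper is to provide both. We assume no star-shapedness, nontrapping condition, topological restriction, smoothness of the coefficients, or prior information on the spectrum. Theorem 5.3 gives a guaranteed and efficient error bound for the scattered field. Theorems 5.4 and 5.5 give guaranteed enclosures and counts of resonances, with convergence rates. By Corollary 5.6, the resonances in any compact subset of $\{\operatorname{Re}\omega>0,\ \operatorname{Im}\omega\le0\}$ can be certified to any tolerance by finitely many tests.

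The central step is Lemma 6.2. After complex scaling, the Maxwell operator is bounded below, with an explicit constant, on fields whose localized magnetic curl has zero mean on the cells of a finite coarse mesh. The remaining moments are controlled by approximate adjoint solutions, in the spirit of [9, 21]. We also borrow complex scaling [6, 13, 16], the first term of Dupont's simplicial homotopy [15], and the block perturbation argument for invariant subspaces of Stewart [25].

Section 2 introduces the notation and Section 3 the setting. Section 4 explains the construction at the continuous level. Section 5 states the main results, which are proved in Section 6. Two auxiliary lemmas are proved in Appendices A and B.

## 2 Notation

### 2.1 Sobolev spaces and the Maxwell operator

Let $O\subset\mathbb R^3$ be a bounded Lipschitz polyhedron, possibly empty or disconnected, and let $\Omega:=\mathbb R^3\setminus\overline O$. Let $X:=[L^2(\Omega)]^6$, with complex scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We use the same symbols for three-component fields. Set
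$$V:=H_0(\operatorname{curl},\Omega)\times H(\operatorname{curl},\Omega),\qquad \mathcal C(E,H):=(i\nabla\times H,\,-i\nabla\times E).$$
The operator $\mathcal C$ with domain $V$ is self-adjoint in $X$. For a frequency $\omega\in\mathbb C\setminus\{0\}$, we write $k:=|\omega|$ and
$$\|u\|_V^2:=\|\mathcal Cu\|^2+k^2\|u\|^2 .$$
Adjoints always refer to the $L^2$ and Euclidean products. For a linear map $F$, we write $\|F\|_V$ when its values are measured in $V$, and $\|F\|$ otherwise.

### 2.2 Coarse mesh, cutoff function, and curl moments

Let $\Omega_0$ be the intersection of $\Omega$ with an open cube containing $\overline O$. Let $\mathcal T_H$ be a conforming tetrahedral mesh of $\Omega_0$, with hat functions $\psi^a$. For $K\in\mathcal T_H$, let $h_K$ be its diameter and $\lambda_K$ the largest eigenvalue of $\sum_{a\in K}\nabla\psi^a(\nabla\psi^a)^T|_K$, the sum running over its vertices. Define
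$$\delta:=\max_{K\in\mathcal T_H}h_K\Big(\sqrt{2/3}+\frac{4h_K\sqrt{\lambda_K}}{\pi^2}\Big).\tag{2.1}$$
This number tends to zero under shape-regular refinement.

Let $\chi:\overline\Omega\to[0,1]$ be continuous, piecewise affine on $\mathcal T_H$, and zero outside the cube. Put $\ell:=\|\nabla\chi\|_\infty$. With $\Pi_0$ the cellwise mean on $\mathcal T_H$, the *curl moments* of $u=(E,H)\in V$ are
$$\Lambda u:=i\,\Pi_0\nabla\times(\chi H).\tag{2.2}$$
We equip $Q:=\Lambda V$ with the $L^2$ product and set $m:=\dim Q\le3|\mathcal T_H|$. Lemma 6.1 gives an explicit spanning set of $Q$.

### 2.3 Approximation spaces

By $V_h$ we denote a finite-dimensional subspace of $V$. Typically, it consists of pairs of Nédélec fields of any degree on a finite mesh, with zero tangential trace on the truncation boundary, extended by zero. This mesh need not be related to $\mathcal T_H$. A family $(V_h)$ is *dense* if $\operatorname{dist}_V(u,V_h)\to0$ as $h\to0$ for every $u\in V$.

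### 2.4 Facts from operator theory

We use three classical facts.

- **(F1)** The index is constant along norm-continuous paths of operators with closed range and finite-dimensional kernel. It is unchanged by finite-rank perturbations [19, Section IV.5].
- **(F2)** The rank of a Riesz projector is constant under a continuous bounded perturbation, provided the contour stays in the resolvent set. If the rank is finite, it equals the total algebraic multiplicity of the enclosed eigenvalues [19, Sections III.6 and IV.3].
- **(F3)** A holomorphic family of Fredholm operators on a connected open set that is invertible at one point has a meromorphic inverse with poles of finite rank [16, Appendix C].

## 3 Setting

### 3.1 The medium

Let $B_r$ be the open ball of radius $r$ about the origin, and fix $r_0$ with $\overline O\subset B_{r_0}$.

**Assumption 3.1 (Passive medium).** The matrix field $M_0=\operatorname{diag}(\varepsilon,\mu)$ is bounded, measurable, and equal to $I$ outside $B_{r_0}$. There are $c>0$ and $\gamma\in[0,\pi)$ such that, almost everywhere,
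$$|M_0\xi\cdot\bar\xi|\ge c|\xi|^2,\qquad 0\le\arg(M_0\xi\cdot\bar\xi)\le\gamma\qquad\forall\xi\in\mathbb C^6\setminus\{0\}.$$

This covers anisotropic dielectrics, conductors, and lossy metals with negative permittivity. It is assumed throughout.

### 3.2 The scattering problem and its resonances

Given $f\in X$ vanishing outside $B_{r_0}$, we seek $u=(E,H)$, in $H(\operatorname{curl})$ on bounded parts of $\Omega$, such that
$$\mathcal Cu-\omega M_0u=f\ \text{ in }\Omega,\qquad E\times n=0\ \text{ on }\partial\Omega,\qquad u\text{ is outgoing}.\tag{3.1}$$
*Outgoing* means that the multipole expansion of $u$ in $|x|>r_0$ contains only the spherical Hankel functions $h_l^{(1)}(\omega|x|)$. For $\omega>0$, this is the Silver–Müller condition [14, Chapter 6]. Incident waves are brought to this form by a cutoff. A frequency $\omega\ne0$ is a *resonance* if (3.1) with $f=0$ has a nonzero solution.

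### 3.3 Complex scaling

Fix $\alpha_0\in[0,\pi/2)$ and consider the sector
$$\Sigma:=\{ke^{-i\alpha}:\ k>0,\ 0\le\alpha\le\alpha_0\}.$$
Choose $r_1>r_0$, $\varphi_\infty\in(\alpha_0,\pi/2)$, and $\tau>0$ with $\varphi_\infty+\tau<\pi/2$ and $\gamma+\tau<\pi$. Let $\varphi(r):=0$ for $r\le r_1$ and
$$\varphi(r):=\min\{\varphi_\infty,\ \tan\tau\,\log(r/r_1)\}\quad\text{for }r>r_1 .$$
Let $r_2$ be the radius at which $\varphi$ reaches $\varphi_\infty$, and set $\zeta:=1+ir\varphi'$. Define $M:=M_0$ in $B_{r_1}$, and outside this ball
$$M:=\operatorname{diag}(N,N),\qquad N:=e^{i\varphi}\big(\zeta^{-1}e_re_r^T+\zeta(I-e_re_r^T)\big),$$
where $e_r=x/|x|$. We put
$$A=A(\omega):=\mathcal C-\omega M:V\to X,\qquad T:=M^{-1}\mathcal C .$$
The layer is infinite, so it introduces no modeling error.

**Lemma 3.2 (Exactness of the scaling).** *Let $\operatorname{Im}(\omega e^{i\varphi_\infty})>0$. There is a bijection between the solutions of (3.1) and the solutions $u\in V$ of $Au=f$. Corresponding solutions agree in $\Omega\cap B_{r_1}$.*

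The proof is in Appendix B. The resonances in this half-plane are therefore the eigenvalues of $T$. The *multiplicity* of a resonance is its algebraic multiplicity as an eigenvalue.

### 3.4 Assumption on the coarse mesh

Let $b\ge\max\{\|M\|_\infty,\|M^{-1}\|_\infty\}$.

**Assumption 3.3 (Absorption and coarse resolution).** There are $\kappa>0$ and $\beta>0$ such that
$$\operatorname{Re}\Big[(\chi^2+i\kappa)\frac k\omega\,M^{-1}\xi\cdot\bar\xi\Big]\ge\beta|\xi|^2\quad\text{a.e. in }\Omega,\ \forall\xi\in\mathbb C^6,\tag{3.2a}$$
$$4k\delta\,(1+b\ell/k)^2\le\beta.\tag{3.2b}$$

This can always be arranged.

**Lemma 3.4 (Validity of Assumption 3.3).** *Let $\chi=1$ on $\Omega\cap B_{r_2}$ and $\omega\in\Sigma$. Then (3.2a) holds with explicit $\kappa$ and $\beta$ that depend only on $\arg\omega$, $c$, $\gamma$, $b$, $\tau$, and $\varphi_\infty$. After decreasing $\beta$ and refining $\mathcal T_H$, Assumption 3.3 holds on a neighborhood of $\omega$.*

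We take such a $\chi$ from now on. The two constants in our estimates are
$$C_A:=(1+b^2)^{1/2},\qquad C_0:=2C_A\big(1+b(1+\kappa^2)^{1/2}/\beta\big).\tag{3.3}$$
Note that $\|Au\|\le C_A\|u\|_V$.

## 4 Motivation

Let $u_h\in V$ approximate the solution $u$ of $Au=f$. The error $e:=u-u_h$ satisfies $Ae=\rho$, where $\rho:=f-Au_h$ is known. Lemma 6.2 will show that
$$\|w\|_V\le C_0\|Aw\|\qquad\text{whenever }\Lambda w=0.\tag{4.1}$$
So trapping and pollution can affect the error only through its $m$ moments $\Lambda e$.

These moments can be recovered by duality. Let $\Pi_Q$ be the $L^2$ projector onto $Q$, and let the index $1$ denote the first three components. Since $i\nabla\times H=(Au)_1+\omega(Mu)_1$, we have
$$\Lambda=\Lambda_1A+\Lambda_2,\qquad\Lambda_1\rho:=\Pi_Q(\chi\rho_1),\qquad\Lambda_2u:=\Pi_Q\big(\omega\chi(Mu)_1+i\nabla\chi\times H\big).\tag{4.2}$$
Both $\Lambda_1$ and $\Lambda_2$ are bounded on $X$. Suppose that $\Psi:Q\to V$ solves the adjoint problems $A^*\Psi=\Lambda_2^*$, where $A^*=\mathcal C-\bar\omega M^*$. Then $\Lambda e=(\Lambda_1+\Psi^*)\rho$ is known. If $\Phi:Q\to V$ is a right inverse of $\Lambda$, then $e-\Phi\Lambda e$ has zero moments, and (4.1) gives
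$$\|e\|_V\le\|\Phi\Lambda e\|_V+C_0\|\rho-A\Phi\Lambda e\|.$$
No resolvent norm appears. It remains to replace $\Psi$ by a finite element approximation and account for its residual.

## 5 Main results

### 5.1 A computable stability certificate

The definition involves a finite-dimensional subspace $Y\subset X$. We take $Y=\{0\}$ for scattering and use $Y$ to deflate resonances.

**Definition 5.1 (Certificate).** A *certificate* is a pair of linear maps $\Phi,\Psi:Q\to V$ with $\Lambda\Phi=I$. With $P_{Y^\perp}$ the $X$-orthogonal projector onto $Y^\perp$, set
$$Z:=P_{Y^\perp}(\Lambda_2^*-A^*\Psi),\qquad D:=\Lambda_1+\Psi^*,\qquad\theta:=\frac{\|\Phi Z^*\|_V+C_0\|A\Phi Z^*\|}{k}.\tag{5.1}$$
The certificate *passes* if $\theta<1$. In that case, define
$$\eta(\rho):=\frac{\|\Phi D\rho\|_V+C_0\|\rho-A\Phi D\rho\|}{1-\theta},\qquad C_{\rm st}:=\frac{\|\Phi D\|_V+C_0+C_0\|A\Phi D\|}{1-\theta}.\tag{5.2}$$

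Each operator norm here is obtained from an $m\times m$ eigenvalue problem. For example, $\|\Phi Z^*\|_V^2$ is the largest eigenvalue of the product of the Gram matrices of $\Phi$ in $V$ and of $Z$ in $X$, taken in an orthonormal basis of $Q$.

**Theorem 5.2 (Certified stability).** *Let Assumption 3.3 hold and let the certificate pass. Then*
$$\|u\|_V\le\eta(Au)\le C_{\rm st}\|Au\|\qquad\forall u\in V\cap Y^\perp .$$

The *standard certificate* in $V_h$ is defined as follows. Let $U,W:\mathbb C^n\to V$ be given and let $Y:=\operatorname{ran}(M^*W)$. The case $n=0$ is allowed. For $q\in Q$, set
$$\Phi q:=\arg\min_{v\in V_h,\ \Lambda v=q}\|v\|_V,\tag{5.3a}$$
$$(\Psi q,\xi):=\arg\min_{(v,y)\in V_h\times\mathbb C^n}\big\{\|A^*v+M^*Wy-\Lambda_2^*q\|^2+|U^*M^*v|^2\big\}.\tag{5.3b}$$
In (5.3b), we take the minimizer of least norm if there are several.

### 5.2 Guaranteed and frequency-robust error bounds for scattering

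Let $P$ be the $V$-orthogonal projector onto the orthogonal complement of $\ker\Lambda$. Put $\varsigma:=\|\Phi\Lambda-P\|_V$, the norm being that of operators on $V$. This number does not enter the upper bound.

**Theorem 5.3 (Well-posedness, reliability, and efficiency).** *Let $\omega>0$, let Assumption 3.3 hold, and let $Y=\{0\}$.*

*(i) If a certificate passes, then (3.1) has exactly one solution. Let $u=A^{-1}f$, which equals this solution in $\Omega\cap B_{r_1}$. Every $u_h\in V$ satisfies*
$$\|u-u_h\|_V\le\eta(f-Au_h).\tag{5.4}$$

*(ii) In the same situation,*
$$\eta(f-Au_h)\le\frac{(1+C_0^2C_A^2)^{1/2}+(1+C_0C_A)(\varsigma+\theta)}{1-\theta}\,\|u-u_h\|_V .\tag{5.5}$$

*(iii) If $\omega$ is not a resonance and $(V_h)$ is dense, then the standard certificates exist for small $h$ and satisfy $\theta\to0$ and $\varsigma\to0$.*

#### Remarks

1. The limiting factor $(1+C_0^2C_A^2)^{1/2}$ depends only on the bounds for the medium and on the scaling angles. It is independent of the frequency, the obstacle, the resolvent norm, the meshes, and the polynomial degree.

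2. No Galerkin property is required of $u_h$. Both inequalities hold for polluted approximations and for any truncation of the domain. One certificate serves all $f$ and all $u_h$. The residual is also locally efficient: on any subset of $\Omega$, its norm is at most $C_A$ times the local graph norm of the error.

3. If only $E_h$ has been computed, (5.4) holds with any conforming $H_h$. The equation $Ae=\rho$ bounds the error in $H$ by the error in $E$ and $\|\rho\|$. A reconstruction for which $\|\rho\|$ is controlled by the error in $E$ therefore makes $\eta$ efficient for $E_h$ alone. For bounded lossless problems, such a reconstruction is derived from [11] in [7].

4. For any $f'\in X$ and $u_h'\in V$, we have
$$|(u,f')-(u_h,f')-(\rho,u_h')|=|(e,f'-A^*u_h')|\le k^{-1}\eta(\rho)\,\|f'-A^*u_h'\| .$$
Far-field amplitudes are functionals of this form. They are thus enclosed with the product of two residuals.

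### 5.3 Guaranteed enclosures and counts of resonances

Let $z$ be a trial frequency. Let the columns of $U,W:\mathbb C^n\to V$ be approximate right and left resonant modes, normalized by $W^*MU=I$. Define the $n\times n$ matrix and the two residuals
$$\Theta:=W^*\mathcal CU,\qquad R:=\mathcal CU-MU\Theta,\qquad R':=\mathcal CW-M^*W\Theta^*.\tag{5.6}$$
We write $\sigma_{\min}$ for the smallest singular value.

**Theorem 5.4 (Enclosure and count).** *Let Assumption 3.3 hold at $z$, and let a certificate at $z$ pass with $Y=\operatorname{ran}(M^*W)$. Let $\mathbb D:=\{|\omega-z|\le d\}$ lie in the half-plane of Lemma 3.2. Suppose that*
$$s:=\frac{|z|}{C_{\rm st}}-bd-\|MU\|\,\|R'\|>0,\qquad\text{and set}\qquad\eta_{\rm res}:=\frac{\|R\|\,\|R'\|}{s}.\tag{5.7}$$

*(i) Every resonance $\omega\in\mathbb D$ satisfies $\sigma_{\min}(\Theta-\omega)\le\eta_{\rm res}$. If $n=0$, then $\mathbb D$ contains no resonance.*

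*(ii) Let $\mathbb D'\subset\mathbb D$ be a closed disc with $\sigma_{\min}(\Theta-\omega)>\eta_{\rm res}$ on $\partial\mathbb D'$. Then $\mathbb D'$ contains exactly as many resonances as eigenvalues of $\Theta$, both counted with algebraic multiplicity.*

For $n=1$ and $|\Theta-z|+\eta_{\rm res}<d$, the disc $\mathbb D$ therefore contains exactly one resonance. It is simple and lies within $\eta_{\rm res}$ of $\Theta$. In general, the condition in (ii) can be checked at finitely many points, because $\sigma_{\min}(\Theta-\omega)$ is 1-Lipschitz in $\omega$.

The resonances in $\Sigma$ are isolated and of finite multiplicity (Lemma 6.3). For $z_*\in\Sigma$, let $\mathcal E$ be the generalized eigenspace of $T$ at $z_*$. Let $\mathcal E'$ be that of $T':=(M^*)^{-1}\mathcal C$ at $\bar z_*$. Both have the same dimension $n\ge0$.

**Theorem 5.5 (Convergence of the enclosures).** *Let Assumption 3.3 hold near $z_*\in\Sigma$. Let $(V_h)$ be dense and $z_h\to z_*$. Let $U_h,W_h:\mathbb C^n\to V_h$ satisfy $W_h^*MU_h=I$ and converge in $V$ to bases of $\mathcal E$ and $\mathcal E'$. Denote by $e_h$ and $e_h'$ the largest $V$-distances of their columns to $\mathcal E$ and $\mathcal E'$.*

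*Then there are $d,C>0$ such that, for small $h$, the standard certificate at $z_h$ passes, (5.7) holds, and*
$$\eta_{\rm res}\le Ce_he_h' .$$
*If $n\ge1$ and $\nu$ is the size of the largest Jordan block at $z_*$, then*
$$\{\omega:\ \sigma_{\min}(\Theta_h-\omega)\le\eta_{\rm res}\}\subset\{|\omega-z_*|\le C(e_he_h')^{1/\nu}\}.\tag{5.8}$$

**Corollary 5.6 (Complete certification).** *Let $\mathcal D\subset\Sigma$ be compact and let $\mathrm{tol}>0$. There are finitely many tests of Theorem 5.4, with finite element data, that together:*

- *produce disjoint discs of radius at most $\mathrm{tol}$;*
- *determine the exact number of resonances in each disc;*
- *prove that $\mathcal D$ contains no other resonance.*

*Suppose in addition that $O$ has rational vertices, that $\mathcal D$ is a rectangle with rational corners, and that $c,\gamma,b$ are known. Suppose also that the entries of $M$ and their quadratic expressions can be integrated against polynomials on tetrahedra to any accuracy. Then an algorithm finds such tests in finite time.*

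#### Remarks

1. The rate (5.8) is the classical a priori rate for Galerkin eigenvalue approximation [22]. Here it is attained by a guaranteed enclosure. Any eigensolver may supply $U$ and $W$. Spurious modes created by truncating the layer cannot be certified as resonances.

2. Since $\alpha_0<\pi/2$ is arbitrary, every resonance with $\operatorname{Re}\omega>0$ and $\operatorname{Im}\omega\le0$ is covered. Purely imaginary resonances and frequency-dependent media are not treated.

3. A certificate requires $2m$ solves with two fixed matrices. For a fixed geometry, (3.2b) allows $m=O(k^3)$ as $k\to\infty$. We do not estimate how rich $V_h$ must be as $k$ grows, and the constants (3.3) are not optimized. We report no numerical experiments. A rigorous implementation must also enclose quadrature and rounding errors.

## 6 Technical details and proofs

### 6.1 Assumption 3.3 and the moment space

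*Proof of Lemma 3.4.* Write $\omega=ke^{-i\alpha}$. By the choice of $\tau$, there is $\kappa>0$ such that $\alpha':=\alpha+\arctan\kappa$ satisfies
$$\max\{\alpha,\gamma-\pi/2\}<\alpha'<\pi/2-\tau .$$
We locate the argument of the bracket in (3.2a) in three regions.

- In $\Omega\cap B_{r_1}$, put $y:=M^{-1}\xi$. Then $M^{-1}\xi\cdot\bar\xi$ is the conjugate of $My\cdot\bar y$. Its modulus is at least $cb^{-2}|\xi|^2$, and the argument of the bracket lies in $[\alpha'-\gamma,\alpha']$.
- For $r_1<|x|<r_2$, the matrix $M^{-1}$ is normal with eigenvalues $e^{-i\varphi}\zeta^{\pm1}$, of modulus at least $\cos\tau$. After multiplication by $(1+i\kappa)k/\omega$, their arguments lie in $[\alpha'-\varphi_\infty-\tau,\alpha'+\tau]$.
- For $|x|>r_2$, we have $M^{-1}=e^{-i\varphi_\infty}I$ and $|\chi^2+i\kappa|\ge\kappa$. The argument lies in $[\alpha'-\varphi_\infty,\ \pi/2+\alpha-\varphi_\infty]$.

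All three intervals are compact subsets of $(-\pi/2,\pi/2)$. This gives (3.2a) with an explicit $\beta$. The left side of (3.2a) depends continuously on $\omega$, uniformly in $x$. Refinement leaves $\chi$ unchanged and makes $\delta$ arbitrarily small. ∎

For a face $F$ of $\mathcal T_H$, let $\psi_F$ be the product of the hat functions of its three vertices.

**Lemma 6.1 (Range of $\Lambda$).** *The space $Q$ is spanned by the fields $\Lambda(0,\psi_Ft)$, where $F$ runs over the faces on which $\chi\not\equiv0$ and $t$ over the constant vectors tangent to $F$.*

*Proof.* Let $q$ be piecewise constant and orthogonal to these fields. Cellwise integration by parts gives
$$\int_F\chi\psi_F\,(n\times t)\cdot[\bar q]=0,$$
where $[q]$ is the jump of $q$, or its trace if $F\subset\partial\Omega$. Hence the tangential jump of $q$ vanishes on every face where $\chi\not\equiv0$. It follows that $\chi q\in H_0(\operatorname{curl},\Omega)$ with curl $\nabla\chi\times q$. For any $H\in H(\operatorname{curl},\Omega)$, we then have
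$$(\nabla\times(\chi H),q)=(\nabla\chi\times H,q)+(H,\nabla\chi\times q)=0 .$$
Thus $q\perp Q$. ∎

### 6.2 Stability for vanishing moments and the Fredholm property

The next lemma uses nothing about $M$ except Assumption 3.3 and the bound $b$.

**Lemma 6.2 (Explicit stability on $\ker\Lambda$).** *Under Assumption 3.3, every $u\in V$ with $\Lambda u=0$ satisfies $\|u\|_V\le C_0\|Au\|$.*

*Proof.* Set $j:=\mathcal Cu$, $\rho:=Au$, $g:=\chi^2+i\kappa$, and $G:=b(1+\kappa^2)^{1/2}$.

*Step 1. A weighted energy inequality.* We have
$$\omega u=M^{-1}(j-\rho),\qquad\text{so that}\qquad k\|u\|\le b(\|j\|+\|\rho\|).\tag{6.1}$$
Multiply the identity in (6.1) by $gk/\omega$, take the product with $j$, and use (3.2a). This gives
$$\beta\|j\|^2\le k\operatorname{Re}(gu,\mathcal Cu)+G\|\rho\|\|j\| .\tag{6.2}$$

*Step 2. Localization of the indefinite term.* Since $\mathcal C$ is self-adjoint, $(u,\mathcal Cu)$ is real. So the constant $i\kappa$ does not contribute to (6.2). Next,
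$$\mathcal C(\chi u)=\chi\,\mathcal Cu+Su,\qquad Su:=(i\nabla\chi\times H,\,-i\nabla\chi\times E).$$
The matrix $S$ is pointwise skew-Hermitian with norm at most $\ell$. Hence $(\chi u,Su)$ is purely imaginary, and
$$\operatorname{Re}(gu,\mathcal Cu)=(\chi u,\mathcal C(\chi u))=-2\operatorname{Im}(\nabla\times(\chi H),\chi E).$$

*Step 3. Use of the moments.* The field $\chi H$ vanishes outside $\Omega_0$, and its curl has zero cellwise means. Lemma A.1 and (6.1) give
$$\operatorname{Re}(gu,\mathcal Cu)\le2\delta\|\nabla\times(\chi H)\|\|\nabla\times(\chi E)\|\le\delta\|\mathcal C(\chi u)\|^2\le\delta(1+b\ell/k)^2(\|j\|+\|\rho\|)^2 .$$
Insert this in (6.2) and use (3.2b):
$$\beta\|j\|^2\le\tfrac\beta2\big(\|j\|^2+\|\rho\|^2\big)+G\|\rho\|\|j\| .$$
Therefore $\|j\|\le(1+2G/\beta)\|\rho\|$. By (6.1), $k\|u\|\le2b(1+G/\beta)\|\rho\|$. These two bounds prove the claim. ∎

**Lemma 6.3 (Index and discreteness).** *If (3.2a) holds, then $A(\omega)$ is Fredholm of index zero. Every resonance in $\Sigma$ is an isolated point of the spectrum of $T$ and has finite multiplicity.*

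*Proof.* For $t\in[0,1]$, define $M_t$ by
$$M_t^{-1}:=(1-t)M^{-1}+t\,\bar g\,(\omega/k)I,$$
with $g=\chi^2+i\kappa$; in this proof only, $M_0$ denotes the member $t=0$ of this family. Each $M_t$ satisfies (3.2a) with $\min\{\beta,\kappa^2\}$ in place of $\beta$. Hence $M_t$ and $M_t^{-1}$ are uniformly bounded and continuous in $t$.

On a sufficiently fine refinement of $\mathcal T_H$, Lemma 6.2 shows that $\mathcal C-\omega M_t$ is bounded below on a closed subspace of finite codimension. So it has closed range and finite-dimensional kernel. At $t=1$, the operator is $\mathcal C-kg/|g|^2$. Its imaginary part $-k\kappa/|g|^2$ is uniformly negative, so it is invertible. By (F1), the index at $t=0$ is zero.

By Lemma 3.4, $A(\omega)$ is Fredholm of index zero on a connected open neighborhood of $\Sigma$. Choose $\omega$ in this neighborhood with $0<\arg\omega<\min\{\pi-\gamma,\pi/2\}$. An outgoing solution $u$ of (3.1) with $f=0$ decays exponentially, by (B.1) with $\varphi=0$, and so lies in $V$. Taking the imaginary part of the equation tested with $u$ gives
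$$\operatorname{Im}\big[\omega\,(\operatorname{diag}(\varepsilon,\mu)u,u)\big]=0 .$$
Assumption 3.1 then forces $u=0$. By Lemma 3.2, $A(\omega)$ is injective, hence invertible. We conclude by (F3). ∎

### 6.3 The certificate from Section 5.1

*Proof of Theorem 5.2.* Let $u\in V\cap Y^\perp$ and $\rho:=Au$. By (5.1), $Z^*u=\Lambda_2u-\Psi^*\rho$. So (4.2) gives
$$\Lambda u=D\rho+Z^*u.\tag{6.3}$$
The field $w:=u-\Phi\Lambda u$ lies in $\ker\Lambda$, and
$$u=\Phi D\rho+\Phi Z^*u+w,\qquad Aw=\rho-A\Phi D\rho-A\Phi Z^*u .$$
Lemma 6.2 yields
$$\|u\|_V\le\|\Phi D\rho\|_V+C_0\|\rho-A\Phi D\rho\|+\theta k\|u\| .$$
Since $k\|u\|\le\|u\|_V$, the last term can be absorbed. This proves the first inequality. The second follows from (5.2). ∎

**Lemma 6.4 (Convergence of the standard certificate).** *Under the assumptions of Theorem 5.5, the standard certificates exist for small $h$, $\theta\to0$, and $C_{\rm st}$ stays bounded. If $z_h=z_*$ for all $h$, then also $\varsigma\to0$.*

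*Proof. Step 1. The map $\Phi$.* Let $\Phi_\infty$ be the right inverse of $\Lambda$ of minimal norm at the frequency $z_*$, so that $\Phi_\infty\Lambda=P$. By density, there are $\hat\Phi_h:Q\to V_h$ converging to $\Phi_\infty$. For small $h$, the maps $\hat\Phi_h(\Lambda\hat\Phi_h)^{-1}$ are right inverses of $\Lambda$, and they also converge to $\Phi_\infty$. So the minimizers $\Phi_h$ in (5.3a) exist and are bounded. If $z_h=z_*$, orthogonality and minimality give
$$\|(\Phi_h-\Phi_\infty)q\|_V^2=\|\Phi_hq\|_V^2-\|\Phi_\infty q\|_V^2\to0 .$$
Hence $\varsigma\to0$.

*Step 2. The map $\Psi$.* Let $U$ and $W$ be the limits of $U_h$ and $W_h$. The operator $T'$ is the adjoint of $T$ for the pairing $(Mu,w)$. Its Riesz decomposition at $\bar z_*$ gives
$$V=\mathcal E'\oplus\{v\in V:U^*M^*v=0\},\qquad X=M^*\mathcal E'\oplus\{f\in X:U^*f=0\}.$$
The operator $A(z_*)^*=M^*(T'-\bar z_*)$ maps the first summand into the first. It maps the second isomorphically onto the second. Therefore
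$$\mathcal B(v,y):=\big(A(z_*)^*v+M^*Wy,\ U^*M^*v\big)$$
is an isomorphism from $V\times\mathbb C^n$ onto $X\times\mathbb C^n$.

The operators $\mathcal B_h$ built from $z_h,U_h,W_h$ converge to $\mathcal B$ in norm. They are thus uniformly bounded below for small $h$. Problem (5.3b) is the least-squares problem for $\mathcal B_h$ with right-hand side $(\Lambda_2^*q,0)$. By density, its residual tends to zero, and its solution stays bounded. The residual dominates $\|Zq\|$, and $Q$ is finite-dimensional. Hence $\|Z\|\to0$, while $\Phi$ and $\Psi$ stay bounded. The claims follow from (5.1) and (5.2). ∎

### 6.4 The error bounds from Section 5.2

*Proof of Theorem 5.3 (reliability).* By Theorem 5.2, $A$ is injective. By Lemma 6.3, it is invertible. Lemma 3.2 gives existence and uniqueness for (3.1). Theorem 5.2 applied to $e=u-u_h$ gives (5.4). ∎

*Proof of Theorem 5.3 (efficiency and convergence).* Put $\tilde e:=\Phi DAe$. By (6.3), $\tilde e=\Phi\Lambda e-\Phi Z^*e$, so that
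$$\|\tilde e-Pe\|_V\le(\varsigma+\theta)\|e\|_V .$$
Consequently,
$$\begin{aligned}(1-\theta)\,\eta(Ae)&\le\|\tilde e\|_V+C_0C_A\|e-\tilde e\|_V\\&\le\|Pe\|_V+C_0C_A\|e-Pe\|_V+(1+C_0C_A)(\varsigma+\theta)\|e\|_V .\end{aligned}$$
Since $P$ is orthogonal, the Cauchy–Schwarz inequality gives (5.5). Statement (iii) is Lemma 6.4 with $n=0$ and $z_h=z_*=\omega$. ∎

### 6.5 The resonance enclosures from Section 5.3

*Proof of Theorem 5.4. Step 1. Block form.* Let
$$V_0:=\{v\in V:W^*Mv=0\}=V\cap Y^\perp,\qquad X_0:=\{f\in X:W^*f=0\}.$$
Then $V=\operatorname{ran}U\oplus V_0$ and $X=\operatorname{ran}(MU)\oplus X_0$. From (5.6), we have $W^*R=0$ and $R'^*U=0$. For $v\in V_0$, we also have $W^*A(\omega)v=R'^*v$.

Define $A_0(\omega):=(I-MUW^*)A(\omega):V_0\to X_0$. For $t\in[0,1]$, let
$$A^t(\omega):=A(\omega)-(1-t)F,\qquad F:=RW^*M+MUR'^* .$$
The operator $F$ is bounded on $X$ and has finite rank. In the above decompositions,
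$$A^t(\omega)=\begin{pmatrix}\Theta-\omega&tR'^*\\ tR&A_0(\omega)\end{pmatrix}.\tag{6.4}$$

*Step 2. The lower block is invertible on $\mathbb D$.* For $v\in V_0$, we have $A(z)v=A_0(z)v+MUR'^*v$. Theorem 5.2 therefore gives
$$\|A_0(z)v\|\ge\big(|z|/C_{\rm st}-\|MU\|\|R'\|\big)\|v\|=(s+bd)\|v\| .$$
By Lemma 6.3 and (F1), $A^0(z)$ has index zero. By (6.4), so has $A_0(z)$, which is thus invertible. Now $A_0(\omega)=A_0(z)-(\omega-z)M|_{V_0}$. A Neumann series shows that $A_0(\omega)$ is invertible for all $\omega\in\mathbb D$, with
$$\|A_0(\omega)^{-1}f\|\le\|f\|/s\qquad\forall f\in X_0 .$$

*Step 3. The Schur complement.* For $\omega\in\mathbb D$, the operator $A^t(\omega)$ is invertible if and only if the matrix
$$\Theta-\omega-t^2R'^*A_0(\omega)^{-1}R$$
is invertible. The last term has norm at most $\eta_{\rm res}$. Taking $t=1$ proves (i).

Under the hypothesis of (ii), the circle $\partial\mathbb D'$ lies in the resolvent set of $T^t:=T-(1-t)M^{-1}F$ for all $t\in[0,1]$. By (6.4) and Step 2, $T^0$ is the direct sum of $\Theta$ and an operator with no spectrum in $\mathbb D$. Since $T^1=T$, the count follows from (F2) and Lemma 3.2. ∎

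*Proof of Theorem 5.5.* Use the Riesz projectors of $T$ and $T'$, which are bounded on $V$, to split
$$U_h=\hat U+J,\qquad W_h=\hat W+J'.$$
The columns of $\hat U$ and $\hat W$ lie in $\mathcal E$ and $\mathcal E'$, while $\|J\|_V=O(e_h)$ and $\|J'\|_V=O(e_h')$. For small $h$, these columns form bases. Hence $T\hat U=\hat U\hat\Theta$, with $\hat\Theta$ bounded uniformly in $h$ and $(\hat\Theta-z_*)^\nu=0$.

The complementary spectral subspace of $T$ is invariant and annihilates $\mathcal E'$ in the pairing $(Mu,w)$. The same holds with the roles of $T$ and $T'$ exchanged. All mixed terms therefore vanish:
$$I=\hat W^*M\hat U+J'^*MJ,\qquad\Theta_h=\hat W^*M\hat U\hat\Theta+J'^*\mathcal CJ .$$
It follows that $\Theta_h=\hat\Theta+O(e_he_h')$, and
$$R=\mathcal CJ-MJ\hat\Theta+MU_h(\hat\Theta-\Theta_h)=O(e_h).$$
Symmetrically, $R'=O(e_h')$. By Lemma 6.4, $C_{\rm st}$ is bounded. For a small fixed $d$, the number $s$ is then bounded away from zero for small $h$, and $\eta_{\rm res}=O(e_he_h')$.

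Finally, let $\sigma_{\min}(\Theta_h-\omega)\le\eta_{\rm res}$. Then $\sigma_{\min}(\hat\Theta-\omega)\le Ce_he_h'$. On the other hand, nilpotency gives, for $\omega\ne z_*$,
$$\|(\hat\Theta-\omega)^{-1}\|\le C\max\{|\omega-z_*|^{-1},|\omega-z_*|^{-\nu}\}.$$
These two estimates prove (5.8). ∎

*Proof of Corollary 5.6.* By Lemma 6.3, $\mathcal D$ contains finitely many resonances. At each of them, density provides maps $U_h,W_h$ as in Theorem 5.5. That theorem gives a successful test of type (ii) on an arbitrarily small disc with the resonance in its interior. We choose these discs disjoint and of radius less than $\mathrm{tol}$.

The part of $\mathcal D$ outside their interiors is compact and free of resonances. By Theorem 5.5 with $n=0$, each of its points is the center of a disc certified by Theorem 5.4(i). The interiors of finitely many such discs cover this part.

All inequalities in these tests, including (3.2b), can be taken strict. Together with the covering and disjointness conditions, they persist under small perturbations of the data. The space $Q$ is obtained by rational linear algebra from Lemma 6.1. The identities $\Lambda\Phi=I$ and $W^*MU=I$ are restored by normalization. So there is a successful finite family with rational meshes, centers, radii, and coefficients before normalization. Enumerate all such families and check them with increasing precision. This search terminates. ∎

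## Appendix A. An explicit bound for curls with vanishing cellwise means

The potential below is the first term of Dupont's homotopy [15], built from the classical Poincaré operators at the vertices. We also use the Poincaré inequality with constant $h_K/\pi$ on a convex set $K$ [23].

**Lemma A.1.** *Let $E\in H_0(\operatorname{curl},\Omega)$. Let $H\in H(\operatorname{curl},\Omega)$ vanish outside $\Omega_0$ and satisfy $\Pi_0\nabla\times H=0$. Then*
$$|(\nabla\times H,E)|\le\delta\,\|\nabla\times H\|\,\|\nabla\times E\| .$$

*Proof.* By density, we may assume that $E$ is smooth with compact support in $\Omega$. Put $j:=\nabla\times E$.

*Step 1. Estimates along rays.* For a vertex $a$ of a cell $K$ and $x\in K$, define
$$\phi^a(x):=\int_0^1E(a+t(x-a))\cdot(x-a)\,dt .$$
Differentiation gives
$$\xi^a(x):=E(x)-\nabla\phi^a(x)=\int_0^1t\,j(a+t(x-a))\times(x-a)\,dt .$$
Consider a ray $x=a+r\hat x$, $0<r<L\le h_K$, which crosses $K$ from $a$ to the opposite face. On it, $\psi^a=1-r/L$. The function $y(r):=r\xi^a(a+r\hat x)$ satisfies $y(0)=0$ and $|y'|\le r|j|$. The one-dimensional Friedrichs and Cauchy–Schwarz inequalities give
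$$\int_0^L|y|^2\le\frac{4L^2}{\pi^2}\int_0^L|y'|^2,\qquad\int_0^L\Big(1-\frac rL\Big)|y|^2\le\frac{L^2}6\int_0^L|y'|^2 .$$
Integrating over the directions $\hat x$, we obtain
$$\|\xi^a\|_K\le\frac{2h_K}\pi\|j\|_K,\qquad\int_K\psi^a|\xi^a|^2\le\frac{h_K^2}6\|j\|_K^2 .\tag{A.1}$$

*Step 2. A global potential.* The function $\phi:=\sum_a\psi^a\phi^a$ is Lipschitz on $\Omega_0$. It vanishes on $\partial\Omega$, because on a boundary face only segments within that face contribute. It extends to a compactly supported element of $H_0^1(\Omega)$. Hence $(\nabla\times H,\nabla\phi)=0$.

On a cell $K$,
$$E-\nabla\phi=\sum_a\psi^a\xi^a-w,\qquad w:=\sum_a\phi^a\nabla\psi^a .$$
By convexity and (A.1), the first sum has norm at most $\sqrt{2/3}\,h_K\|j\|_K$. Since $\sum_a\nabla\psi^a=0$, the Jacobian of $w$ equals $-\sum_a\nabla\psi^a(\xi^a)^T$. By (A.1), its norm is at most $\sqrt{\lambda_K}\,(4h_K/\pi)\|j\|_K$. The Poincaré inequality for $w$ and (2.1) now give
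$$\|E-\nabla\phi+\Pi_0w\|_K\le\delta\|j\|_K .$$
Since $\nabla\times H$ is orthogonal to both $\nabla\phi$ and $\Pi_0w$, the Cauchy–Schwarz inequality concludes the proof. ∎

## Appendix B. Exactness of the complex scaling

Lemma 3.2 is classical for the usual profiles [6, 13]. We verify it for the profile of Section 3.3.

*Proof of Lemma 3.2. Step 1. Separation of variables.* For $r>r_0$, put $\tilde r:=re^{i\varphi}$, so that $d\tilde r/dr=e^{i\varphi}\zeta$. Split $E$ into its radial and tangential parts $E_r$ and $E_T$, and set
$$\tilde E_r:=(e^{i\varphi}\zeta)^{-1}E_r,\qquad\tilde E_T:=e^{-i\varphi}E_T .$$
Define $\tilde H$ in the same way. With $\partial_{\tilde r}:=(e^{i\varphi}\zeta)^{-1}\partial_r$ and surface operators on the unit sphere, the equation $\nabla\times E=i\omega NH$ becomes
$$\tilde r^{-1}\operatorname{curl}_S\tilde E_T=i\omega\tilde H_r,\qquad\tilde r^{-1}e_r\times\big(\partial_{\tilde r}(\tilde r\tilde E_T)-\nabla_S\tilde E_r\big)=i\omega\tilde H_T .$$
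The other equation transforms alike. This is the vacuum system with $\tilde r$ in place of $r$.

Testing with vector spherical harmonics gives a linear system of ordinary differential equations for each mode of degree $l\ge1$. Its solutions are the transverse electric and transverse magnetic multipoles with radial factors $h_l^{(1)}(\omega\tilde r)$ and $h_l^{(2)}(\omega\tilde r)$ [14, Chapter 6]. The modes of degree zero vanish.

*Step 2. Convergence of outgoing series.* Fix $r_*\in(r_0,r_1)$. The finite expansion
$$h_l^{(1)}(y)=(-i)^{l+1}\frac{e^{iy}}y\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\Big(\frac i{2y}\Big)^j$$
gives $|h_l^{(1)}(y)|\le|e^{iy}|\,e^t\,(2l-1)!!\,t^{-l-1}$ for $|y|\ge t>0$. Moreover, $|h_l^{(1)}(\omega r_*)|\sim(2l-1)!!\,(kr_*)^{-l-1}$ as $l\to\infty$. Hence, for large $l$ and all $r\ge r_1$,
$$|h_l^{(1)}(\omega\tilde r)|\le C\,(r_*/r_1)^l\,|e^{i\omega\tilde r}|\,|h_l^{(1)}(\omega r_*)| .\tag{B.1}$$
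By the recurrence relations, the derivative obeys the same bound up to a power of $l$. Thus an outgoing series with square-integrable tangential traces on $|x|=r_*$ converges for $r\ge r_1$. This holds both with the given $\varphi$ and with $\varphi=0$, and the sum is $O(|e^{i\omega\tilde r}|)$.

*Step 3. The bijection.* Given a solution of (3.1), replace $r$ by $\tilde r$ in its series for $r\ge r_1$ and undo the substitution of Step 1. The tangential traces match at $r=r_1$. Since $\operatorname{Im}(\omega e^{i\varphi_\infty})>0$, Step 2 shows that the resulting field decays exponentially. It lies in $V$ and solves $Au=f$.

Conversely, let $u\in V$ solve $Au=f$. The multipoles containing $h_l^{(2)}(\omega\tilde r)$ grow exponentially, so their coefficients vanish. In the shell $r_0<r<r_1$, the field $u$ is therefore an outgoing series. By Step 2 with $\varphi=0$, this series extends $u|_{\Omega\cap B_{r_1}}$ to a solution of (3.1). The two constructions preserve the multipole coefficients and are inverse to each other. ∎

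## References

1. G. R. Barrenechea, L. Boulton, and N. Boussaïd, Finite element eigenvalue enclosures for the Maxwell operator, *SIAM J. Sci. Comput.* 36 (2014).
2. J. Ben-Artzi, M. Marletta, and F. Rösler, Computing the sound of the sea in a seashell, *Found. Comput. Math.* 22 (2022).
3. J. Ben-Artzi, M. Marletta, and F. Rösler, Computing scattering resonances, *J. Eur. Math. Soc.* 25 (2023).
4. S. Bögli, B. M. Brown, M. Marletta, C. Tretter, and M. Wagenhofer, Guaranteed resonance enclosures and exclosures for atoms and molecules, *Proc. R. Soc. A* 470 (2014).
5. D. Braess and J. Schöberl, Equilibrated residual error estimator for edge elements, *Math. Comp.* 77 (2008).
6. J. H. Bramble and J. E. Pasciak, Analysis of a finite PML approximation for the three dimensional time-harmonic Maxwell and acoustic scattering problems, *Math. Comp.* 76 (2007).
7. T. Chaumont-Frelet, Asymptotically constant-free and polynomial-degree-robust a posteriori error estimates for time-harmonic Maxwell's equations, arXiv:2402.17309.
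8. T. Chaumont-Frelet, A posteriori error estimates for the finite element discretization of second-order PDEs set in unbounded domains, arXiv:2503.22297.
9. T. Chaumont-Frelet, Guaranteed stability bounds for second-order PDE problems satisfying a Gårding inequality, arXiv:2601.00404.
10. T. Chaumont-Frelet, A. Ern, and M. Vohralík, On the derivation of guaranteed and $p$-robust a posteriori error estimates for the Helmholtz equation, *Numer. Math.* 148 (2021).
11. T. Chaumont-Frelet and M. Vohralík, $p$-robust equilibrated flux reconstruction in $H(\mathrm{curl})$ based on local minimizations. Application to a posteriori analysis of the curl–curl problem, *SIAM J. Numer. Anal.* 61 (2023); arXiv:2105.07770.
12. J. Chen and Z. Chen, An adaptive perfectly matched layer technique for 3-D time-harmonic electromagnetic scattering problems, *Math. Comp.* 77 (2008).
13. F. Collino and P. Monk, The perfectly matched layer in curvilinear coordinates, *SIAM J. Sci. Comput.* 19 (1998).
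14. D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 3rd ed., Springer, 2013.
15. J. L. Dupont, Simplicial de Rham cohomology and characteristic classes of flat bundles, *Topology* 15 (1976).
16. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.
17. D. Gallistl and V. Olkhovskiy, Computational lower bounds of the Maxwell eigenvalues, *SIAM J. Numer. Anal.* 61 (2023).
18. B. Gong, T. Sato, J. Sun, and X. Wu, Edge element DtN method for electromagnetic scattering poles of perfectly conducting obstacles, arXiv:2603.14708.
19. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
20. S. Kim and J. E. Pasciak, The computation of resonances in open systems using a perfectly matched layer, *Math. Comp.* 78 (2009).
21. M. T. Nakao, M. Plum, and Y. Watanabe, *Numerical Verification Methods and Computer-Assisted Proofs for Partial Differential Equations*, Springer, 2019.
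22. J. E. Osborn, Spectral approximation for compact operators, *Math. Comp.* 29 (1975).
23. L. E. Payne and H. F. Weinberger, An optimal Poincaré inequality for convex domains, *Arch. Rational Mech. Anal.* 5 (1960); see also M. Bebendorf, *Z. Anal. Anwend.* 22 (2003).
24. W. Prager and J. L. Synge, Approximations in elasticity based on the concept of function space, *Quart. Appl. Math.* 5 (1947).
25. G. W. Stewart, Error and perturbation bounds for subspaces associated with certain eigenvalue problems, *SIAM Rev.* 15 (1973).
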